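\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pa}{\partial}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\title[Lower bound estimates of pluricanonical sections]
{A short proof of the lower bound estimates of pluricanonical
sections over a Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a compact Riemann surface of genus $g\geq 2$, and let $H$ be a
Hermitian metric on $K_M$ whose curvature form $\omega$ is positive. We
measure lengths and areas on $M$ by $\omega$. For $S\in H^0(M,K_M^m)$, write
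$\|S\|$ for the pointwise norm given by $H^m$, and put
$\|S\|_{L^2}^2=\int_M\|S\|^2\omega$. For any orthonormal basis $\{S_i\}$ of
$H^0(M,K_M^m)$, set
\begin{equation}\label{quan}
B_m(x)=\sum_i\|S_i\|^2(x)=\max_{S\neq0}\frac{\|S\|^2(x)}{\|S\|^2_{L^2}}.
\end{equation}

Lower bounds for \eqref{quan} that are uniform in a family of manifolds go
back to Tian~\cite{Tian}. For Riemann surfaces, Lu~\cite{Lu} found a bound
that holds for every $m\geq2$ and involves only $g$ and the length scale
$\delta$ of Theorem~\ref{main} below. Guan and Zhou~\cite{GZ} used their sharp
form of the $L^2$ extension theorem~\cite{OT,Oh} to bound $B_m$ from below by a
logarithmic capacity when the curvature is constant. Explicit geometric bounds
were derived from extension theorems by Wang~\cite{Wang}, by He, Testorf and
Wang~\cite{HTW}, and by Testorf~\cite{Tes}. These last bounds apply once $m$
is at least of the order $\delta^{-2}$, where the problem is local. For
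smaller $m$ a global estimate is needed, and Lu's is the only proof of the
full theorem that we know.

That proof constructs isothermal coordinates with estimates. It controls the
Green's function by Cheeger's inequality, the Poincar\'e inequality and an
interior elliptic estimate. It then builds a peak section from second
derivative bounds for the potential of $H$, and corrects it by the
$\bar\pa$-estimate with a singular weight.

In this paper we replace these steps by two short arguments. First, the
$\bar\pa$ of a harmonic section with one simple pole gives a holomorphic
section of $K_M^m$, and one integration by parts estimates it for all $m$ at
once. Second, the oscillation of a function with bounded Laplacian is
controlled by the lengths of its level curves. Apart from calculus and the
Jordan curve theorem, we use only the Hodge theorem, the Laplacian comparison
theorem and the maximum principle. No $\bar\pa$-estimate or extension theorem
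is quoted.

Several of the ideas are borrowed. Proposition~\ref{key} is known: it is a
special case of the extension theorem, which gives it with a better constant
(\cite{GZ}, \cite[Theorem 3.1]{Wang}). Our direct proof adapts the duality
argument of Berndtsson~\cite{Ber} to a compact surface. Estimating solutions
of elliptic equations through their level sets is classical (see~\cite{Tal}),
and this method was applied to Bergman kernels, together with isoperimetric
inequalities, in~\cite{BZ} and \cite[\S4]{Wang}. From~\cite{Lu} we keep the
comparison of the Green's function with a truncated logarithm, and the idea of
cutting off a harmonic function on a collar.

The paper is arranged as follows. In \S2 we bound $B_m$ in terms of a weight
function. In \S3 we take the Green's function as the weight and obtain
Theorem~\ref{main}. In \S4, which is not needed for Theorem~\ref{main}, other
weights give Theorem~\ref{partial}. We do not discuss the counterexample or
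the corona estimate of~\cite{Lu}.

We prove the following two results.

\begin{theorem}\label{main}
Suppose that the Gauss curvature of $\omega$ satisfies $-K_1\leq K\leq K_2$,
where $K_1,K_2\geq0$. Let $\delta$ be the smaller of $(K_1+K_2)^{-1/2}$ and
the injectivity radius of $M$. Then, with an absolute constant $C$,
\[
B_m\geq e^{-Cg^2/\delta^4}\geq e^{-Cg^3/\delta^6}
\qquad\text{on $M$, for every $m\geq2$.}
\]
\end{theorem}

The weaker of these two bounds is \cite[Theorem 1.1]{Lu}. The next statement
is the partial uniform estimate, \cite[Theorem 1.3]{Lu}.

\begin{theorem}\label{partial}
There are absolute constants $m_0,D>0$ with the following property. If
$K\equiv-1$, $m>m_0$, and $\delta_{x_0}$ is the injectivity radius at
$x_0\in M$, then
\begin{equation}\label{part}
\sqrt{B_m(x_0)}\geq
\frac{\sqrt m}{D\bigl(1+\frac{1}{\sqrt m\,\delta_{x_0}^2}
e^{\pi/\delta_{x_0}}\bigr)}.
\end{equation}
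\end{theorem}

\section{A pointwise inequality}

In a holomorphic coordinate $z$, with Lebesgue measure $d\mu$, write
\[
\|dz\|^2=e^{-p},\qquad \omega=\sqrt{-1}\,\pa\bar\pa p=e^\lambda d\mu,
\qquad \Delta=4e^{-\lambda}\pa_z\pa_{\bar z}.
\]
Then $M$ has area $V=4\pi(g-1)$, as in~\cite{Lu}. (Another normalization of
the curvature form would only change the constant $C$ of Theorem~\ref{main}.)
The difference $f=p-\lambda$ is a smooth function on $M$, and
\begin{equation}\label{f}
\Delta p=2,\qquad \Delta f=2+2K.
\end{equation}
We write $\osc u=\max u-\min u$. The constants $C_1,C_2,C_3$ below are
absolute.

Fix $m\geq2$ and $x_0\in M$. Let $\rho=\dist(\cdot,x_0)$, and near $x_0$ use
any coordinate with $z(x_0)=0$. By a \emph{weight function} we mean a smooth
function $G$ on $M\setminus\{x_0\}$ such that $G-\log|z|^2$ extends smoothly
across $x_0$ and
\begin{equation}\label{weight}
G\leq0,\qquad \Delta G\geq-(m-1)\qquad\text{on } M\setminus\{x_0\}.
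\end{equation}
Its Robin constant is $R(G)=\lim_{x\to x_0}(G-\log\rho^2)$.

\begin{prop}\label{key}
For every weight function $G$,
\[
B_m(x_0)\geq\frac1{4\pi}\,e^{R(G)-\osc f}.
\]
\end{prop}

{\bf Proof.} Put $\phi=(m-1)p$, so that a section $\psi\,(dz)^{1-m}$ of
$K_M^{1-m}$ has squared norm $|\psi|^2e^\phi$. Take a smooth section of
$K_M^{1-m}$ over $M\setminus\{x_0\}$ that equals $1/z$ near $x_0$. Its
$\bar\pa$ vanishes near $x_0$, and so extends to a smooth form on $M$. By the
Hodge theorem, we can make this form harmonic by adding to our section one
that is smooth on $M$. Call the result $\psi$. Harmonicity means that
$(\psi_{\bar z}e^\phi)_z=0$. Hence
\[
S=s\,(dz)^m,\qquad s=\overline{\psi_{\bar z}}\,e^\phi,
\]
is a holomorphic section of $K_M^m$ on $M$. Stokes' theorem for the $1$-form
$s\psi\,dz$ gives
\begin{equation}\label{I}
I:=\int_M|s|^2e^{-\phi}d\mu
=\int_{M\setminus\{x_0\}}(s\psi)_{\bar z}\,d\mu=-\pi s(0).
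\end{equation}

To bound $I$ from below, put $\Phi=\phi+G$ and
\[
N=|\psi|^2e^\Phi,\qquad P=\psi_{\bar z}\bar\psi e^\Phi,\qquad
Q=|\psi_{\bar z}|^2e^\Phi.
\]
Then $N$, $P\,d\bar z$ and $Q\,d\mu$ are globally defined. They are smooth at
$x_0$ because $z\psi$ and $e^G/|z|^2$ are. Also $|P|^2=NQ$ and
$I=\int_M e^{-G}Q\,d\mu$. Away from $x_0$, with $\psi'=\psi_z+\Phi_z\psi$, we
have
\[
N_{\bar z}=P+\psi\overline{\psi'}e^\Phi,\qquad
(\psi')_{\bar z}\,\bar\psi e^\Phi=P_z-Q+\Phi_{z\bar z}N.
\]
Differentiating the first equation and inserting the conjugate of the second,
we get the Bochner identity
\begin{equation}\label{bochner}
N_{z\bar z}=|\psi'|^2e^\Phi+\Phi_{z\bar z}N-Q+2\re P_z.
\end{equation}

Let $\tau=2+\log(2e^{-G}-1)$ and $a=2/(2-e^G)$. Since $G\leq 0$, away from
$x_0$ we have
\[
0<a\leq2\leq\tau\leq2e^{-G},\qquad \tau_z=-aG_z,\qquad
\tau_{z\bar z}=-aG_{z\bar z}-\tfrac12e^G|\tau_z|^2.
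\]
The function $\tau+\log|z|^2$ is smooth near $x_0$, so the distribution
$\tau_{z\bar z}$ has in addition the mass $-\pi$ at $x_0$. Multiply
\eqref{bochner} by $\tau$, discard the first term on the right, and integrate
by parts. This gives
\begin{align*}
\pi N(x_0)+\int_M(\tau\Phi_{z\bar z}+aG_{z\bar z})N\,d\mu
&\leq\int_M\Bigl(\tau Q+2|\tau_z|\sqrt{NQ}
-\tfrac12e^G|\tau_z|^2N\Bigr)d\mu\\
&\leq\int_M(\tau+2e^{-G})Q\,d\mu\leq4I.
\end{align*}
The integral on the left is nonnegative, because \eqref{f} and \eqref{weight}
give $\tau\Delta\Phi+a\Delta G\geq(\tau-a)(m-1)\geq0$. Since
$\rho^2/|z|^2\to e^{\lambda(0)}$ at $x_0$, we conclude that
\[
4I\geq\pi N(x_0)=\pi e^{mp(0)-f(x_0)+R(G)}.
\]
In particular $S\neq0$. Finally,
$\|S\|^2_{L^2}=\int_M|s|^2e^{-\phi-f}d\mu\leq e^{-\min f}I$. Thus by \eqref{I},
\[
\frac{\|S\|^2(x_0)}{\|S\|_{L^2}^2}\geq\frac{I}{\pi^2}\,e^{-mp(0)+\min f}
\geq\frac1{4\pi}\,e^{R(G)-\osc f}.
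\]
\qed

\section{The lower bound estimate}

By the Gauss--Bonnet theorem the mean value of $K$ is $-1$. Hence $K_1\geq1$
and $\delta\leq1$. Also $|K|\leq\delta^{-2}$.

Suppose that $|K|\leq r^{-2}$ and that $r$ is at most the injectivity radius
at $x_0$. For $0<\rho<r$, the Laplacian comparison theorem gives
$\frac\rho r\cot\frac\rho r\leq\rho\Delta\rho\leq\frac\rho r\coth\frac\rho r$.
Thus $|\rho\Delta\rho-1|\leq\rho^2/r^2$, and so
\begin{equation}\label{comp}
\Delta\rho^2\geq2,\qquad |\Delta\log\rho^2|\leq2/r^2.
\end{equation}
Fix a smooth function $\eta:[0,\infty)\to[0,1]$ that equals $1$ on
$[0,\frac12]$ and is supported in $[0,1)$. By these bounds, the truncated
logarithm $\chi_r=\eta(\rho/r)\log(\rho^2/r^2)$ satisfies
\begin{equation}\label{chi}
\chi_r\leq0,\qquad|\Delta\chi_r|\leq C_1/r^2
\qquad\text{on } M\setminus\{x_0\}.
\end{equation}
We may take $r=\delta$ at every point of $M$.

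\begin{lemma}\label{osc}
Let $u$ be a Lipschitz function on $M$. If $u$ is smooth and
$|\Delta u|\leq A$ on $M\setminus\{x_0\}$, then
\[
\osc u\leq A\Bigl(2\delta^2+\frac{V^2}{4\delta^2}\Bigr).
\]
\end{lemma}

{\bf Proof.} Write $\Omega=\osc u$. Since $\nabla u$ is bounded, $x_0$
contributes no boundary term to Green's formula. Therefore $|\Delta u|\leq A$
on $M$ in the sense of distributions, and
\begin{equation}\label{energy}
\int_M|\nabla u|^2\omega=-\int_M(u-\min u)\,\Delta u\;\omega\leq AV\Omega.
\end{equation}

Let $t\neq u(x_0)$ be a regular value of $u$ with
\[
\min u+\tfrac12A\delta^2<t<\max u-\tfrac12A\delta^2.
\]
We claim that $\{u=t\}$ has length at least $2\delta$. Suppose not. Then each
of its finitely many circles lies in the open ball of radius $\delta$ about one
of its points $y$. This ball is diffeomorphic to the plane, so the circle
bounds a closed disc $U$ in it. By \eqref{comp}, the two functions
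$\pm(u-t)+\frac A2\dist(\cdot,y)^2$ are subharmonic in the ball. The maximum
principle gives $|u-t|\leq\frac12A\delta^2$ on $U$. Hence no maximum or
minimum point of $u$ lies in any of these discs. A path from a minimum point
to a maximum point, transversal to $\{u=t\}$, therefore crosses each circle an
even number of times. But $u-t$ changes sign at every crossing and has
opposite signs at the two ends. This proves the claim.

By Sard's theorem, the coarea formula, the Cauchy--Schwarz inequality and
\eqref{energy},
\[
2\delta(\Omega-A\delta^2)\leq\int_M|\nabla u|\,\omega
\leq V\sqrt{A\Omega}\leq\delta\Omega+\frac{AV^2}{4\delta}.
\]
Solving for $\Omega$ gives the lemma.
\qed

\medskip

{\bf Proof of Theorem~\ref{main}.} Let $G$ be the Green's function of
$(M,\omega)$ with the singularity $\log|z|^2$ at $x_0$, normalized by
$\max G=0$. Away from $x_0$ we have $\Delta G=-4\pi/V=-1/(g-1)$. So $G$ is a
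weight function for every $m\geq2$.

Put $u=G-\chi_\delta$. Near $x_0$ the function $\rho^2$ is smooth and equals
$e^{\lambda(0)}|z|^2+O(|z|^3)$. Hence $\log(\rho^2/|z|^2)$ is Lipschitz there,
and $u$ is Lipschitz on $M$. Since $u\geq G$, we have $\max u\geq0$, and so
\[
R(G)=u(x_0)-\log\delta^2\geq-\osc u.
\]
By \eqref{chi} and \eqref{f}, $|\Delta u|\leq(C_1+1)/\delta^2$ and
$|\Delta f|\leq4/\delta^2$. Lemma~\ref{osc} gives
$\osc u+\osc f\leq C_2g^2/\delta^4$. By Proposition~\ref{key},
\[
B_m(x_0)\geq\frac1{4\pi}\,e^{-C_2g^2/\delta^4}.
\]
As $g/\delta^2\geq2$, the theorem holds with $C=C_2+1$.
\qed

\section{The partial uniform estimate}

From now on $K\equiv-1$, so $f$ is constant by \eqref{f}. We use the collar
theorem in the following form \cite[Theorems 4.1.1 and 4.1.6]{Bus}.

\begin{theorem}[Collar theorem]\label{collar}
If $\delta_{x_0}\leq\arsinh1$, then for some $0<\ell\leq2\arsinh1$ the point
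$x_0$ lies in a region of $M$ isometric to
\[
\{(t,\theta)\in\R\times\R/\ell\Z:\ \sinh|t|\,\sinh(\ell/2)\leq1\},
\qquad ds^2=dt^2+\cosh^2t\,d\theta^2,
\]
with $x_0=(t_0,0)$ and $\sinh\delta_{x_0}=\cosh t_0\sinh(\ell/2)$.
\end{theorem}

Our weight is the classical series for the Green's function of a hyperbolic
cylinder, cut off near the two ends of the collar.

\begin{lemma}\label{thin}
There is a constant $C_3$ such that, if $m\geq C_3+1$ and
$\delta_{x_0}\leq\frac1{10}$, then some weight function $G$ satisfies
$R(G)\geq-\log4-2\pi/\delta_{x_0}$.
\end{lemma}

{\bf Proof.} Regard $(t,\theta)\in\R^2$ as Fermi coordinates on the hyperbolic
plane, and let $d_n$ be the distance to $(t_0,n\ell)$. The distance formula in
these coordinates is
\begin{equation}\label{q}
q_n:=\sinh^2\frac{d_n}2
=\sinh^2\frac{t-t_0}2+\cosh t\cosh t_0\sinh^2\frac{\theta-n\ell}2.
\end{equation}
Define
\[
F=\sum_{n\in\Z}\log\tanh^2\frac{d_n}2
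=-\sum_{n\in\Z}\log\Bigl(1+\frac1{q_n}\Bigr).
\]
The $n$-th term is $\log|z|^2$ in the unit disc coordinate centered at
$(t_0,n\ell)$. Its absolute value and the length $2/\sinh d_n$ of its gradient
are both at most $1/q_n$, which decays exponentially in $|n|$. So $F$ descends
to a negative function on the collar, harmonic except for the singularity
$\log|z|^2$ at $x_0$.

Let $\sigma=\cosh t\sinh(\ell/2)$ and
$\sigma_0=\sigma(x_0)=\sinh\delta_{x_0}<\frac18$. On the boundary of the
collar $\sigma>1$. Hence $G=\eta(\sigma)F\leq0$ extends by zero to $M$. Away
from $x_0$, $\Delta G$ vanishes outside the set $\{\frac12\leq\sigma\leq1\}$.
On this set $e^{|t-t_0|}\geq\sigma/\sigma_0\geq4$. Since
$\sinh(\ell/2)\leq\ell$, \eqref{q} gives
\[
q_n\geq\alpha^2+\beta^2(n-\theta/\ell)^2,\qquad
\alpha=\tfrac38\sqrt{\sigma/\sigma_0},\quad
\beta=\tfrac12\sqrt{\sigma\sigma_0}.
\]
Here $\alpha\geq\frac34$ and $\alpha\beta\geq\frac3{32}$. The sum of a
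positive unimodal function over $\Z$ is at most its maximum plus its integral.
Thus on this set
\[
\max(|F|,|\nabla F|)\leq\sum_{n\in\Z}\frac1{q_n}
\leq\frac1{\alpha^2}+\frac\pi{\alpha\beta}\leq36.
\]
Together with $|\nabla\sigma|\leq\sigma$ and $|\Delta\sigma|\leq2\sigma$, this
gives $|\Delta G|\leq C_3$ on $M\setminus\{x_0\}$. So $G$ is a weight function
when $m\geq C_3+1$.

By \eqref{q}, $q_n(x_0)\geq n^2\sigma_0^2\geq n^2\delta_{x_0}^2$. The term
$n=0$ contributes $-\log4$ to $R(G)$. Therefore
\[
R(G)\geq-\log4-2\int_0^\infty\log\Bigl(1+\frac1{\delta_{x_0}^2y^2}\Bigr)dy
=-\log4-\frac{2\pi}{\delta_{x_0}}.
\]
\qed

\medskip

{\bf Proof of Theorem~\ref{partial}.} Let $m>m_0=1+\max(100C_1,C_3)$, and put
$r=\sqrt{C_1/(m-1)}$. Then $r\leq\frac1{10}$.

If $\delta_{x_0}\geq r$, we use a radial weight, as in~\cite{Wang}. In the unit
disc coordinate centered at $x_0$ we have $|z|=\tanh(\rho/2)$, so
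$\log(\rho^2/|z|^2)$ is smooth. By \eqref{chi}, $\chi_r$ is then a weight
function, and $R(\chi_r)=-\log r^2$. Proposition~\ref{key} gives
\[
B_m(x_0)\geq\frac1{4\pi r^2}\geq\frac m{8\pi C_1}.
\]

If $\delta_{x_0}<r$, then $m\delta_{x_0}^2\leq2C_1$. Proposition~\ref{key} and
Lemma~\ref{thin} give
\[
B_m(x_0)\geq\frac1{16\pi}\,e^{-2\pi/\delta_{x_0}}
\geq\frac{m^2\delta_{x_0}^4}{64\pi C_1^2}\,e^{-2\pi/\delta_{x_0}}.
\]

The square of the right side of \eqref{part} is at most
$D^{-2}\min(m,\,m^2\delta_{x_0}^4e^{-2\pi/\delta_{x_0}})$. So \eqref{part}
holds in both cases with $D^2=\max(8\pi C_1,64\pi C_1^2)$.
\qed

\end{document}
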